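# A short proof of $A_3$-formality for Demushkin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál and Quick proved that the mod-$p$ cochain algebra of a pro-$p$ Demushkin group is $A_3$-formal exactly when the invariant $q$ of the group is not $3$. We prove this directly from the definition, for all primes and ranks at once. A cochain identity shows that the obstruction is a trilinear form whose cyclic sum is zero. Nondegeneracy of the cup product removes such a form as soon as its diagonal vanishes. The diagonal vanishes for $p\neq3$, and for $p=3$ it is the obstruction to lifting characters to $\mathbb Z/9$.

## 1. Introduction

For a profinite group $G$ and a prime $p$, let $C=C^\bullet(G,\mathbb F_p)$ be the differential graded algebra of continuous inhomogeneous cochains. Let $H=\bigoplus_n H^n$ be its cohomology.

A pro-$p$ group $G$ is a *Demushkin group* if $d=\dim H^1$ is finite, $\dim H^2=1$, and the cup product $H^1\times H^1\to H^2$ is nondegenerate. Its invariant $q\in\{0,p,p^2,\dots\}$ is defined by
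$$G^{\mathrm{ab}}\cong \mathbb Z_p/q\mathbb Z_p\times\mathbb Z_p^{\,d-1}.$$
For the group with relator $x_1^q[x_1,x_2]\cdots[x_{d-1},x_d]$, this invariant is the exponent $q$ in the relator.

**Theorem 1 (Pál–Quick).** *For a pro-$p$ Demushkin group, $C$ is $A_3$-formal if and only if $q\ne3$.*

For odd $p$ this is the main theorem of [PQ1]: $A_3$-formality holds for $q=0$ and for $q\geq5$, and fails for $q=3$. For $p=2$ it is the main theorem of [PQ2].

### Previous proofs

Pál and Quick have given three approaches.

* The proof in [PQ1] uses the Demushkin–Serre–Labute classification and the Koszulity of $H$ to compute an obstruction class in Hochschild cohomology. A representative is evaluated on a basis of a space of dimension $d^3-2d$, case by case, using Dwyer's theorem on unipotent representations. A linear system is then solved.
* The proof in [PQ2] uses the same tools and interprets the values of the obstruction as higher Massey products. The authors note that this method also works for odd $p$.
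* In [PQ3] they determine, for every $n$, which Demushkin groups are $A_n$-formal. They first prove that, for Koszul $H$, $A_n$-formality is equivalent to a comparison between truncations of $\mathbb F_p[[G]]$ and of the quadratic dual of $H$. They then decide this comparison using the relator supplied by the classification.

The result of [PQ3] is the strongest known. We do not reprove its statements for $n>3$.

### What is new

We give a proof of Theorem 1 consisting of three short computations. It uses no classification, presentation, Koszulity, Hochschild cohomology, unipotent representation or completed group algebra. It proves the following statement, in which $G$ need not be pro-$p$.

**Theorem 2.** *Let $G$ be a profinite group and $p$ any prime. Suppose that $\dim H^1<\infty$, $\dim H^2=1$, the cup product on $H^1$ is nondegenerate, and $H^n=0$ for $n\ge3$.*

1. *If $p\ne3$, then $C$ is $A_3$-formal.*
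2. *If $p=3$, then $C$ is $A_3$-formal if and only if every continuous homomorphism $G\to\mathbb Z/3$ lifts to a continuous homomorphism $G\to\mathbb Z/9$.*

The proof of Theorem 2 is self-contained. To deduce Theorem 1 we need one classical fact, on which the earlier proofs also rely:

> A Demushkin group other than $\mathbb Z/2$ has $H^n=0$ for $n\ge3$. See [Se, I, §4.5] or [NSW, §§3.7 and 3.9].

Section 4, which is not needed for Theorem 1, extends Theorem 2 to $H^1$ of countable dimension. As far as I know, this extension is new.

### Sources of the ideas

The operation $*$ below is, up to sign, a case of Steenrod's cup-one product [St]. Lemma 1 is a version of the classical cyclic relation for Massey products (see Kraines [K]) in which no cup product is required to vanish. Lemma 3 is essentially Kraines's formula relating Massey powers to the Bockstein [K]. Zhou [Z, §4] combined cyclic sums with Poincaré duality to simplify minimal models of differential forms, extending Miller's formality theorem [M]. We prove everything that we use from these sources.

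## 2. Definitions

The space $C^n$ consists of the continuous functions $G^n\to\mathbb F_p$. The differential and product are
$$
\begin{aligned}
(\delta w)(g_1,\dots,g_{n+1})={}&w(g_2,\dots,g_{n+1})+\sum_{i=1}^n(-1)^iw(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})\\
&+(-1)^{n+1}w(g_1,\dots,g_n),\\
(w\cup w')(g_1,\dots,g_{n+m})={}&w(g_1,\dots,g_n)\,w'(g_{n+1},\dots,g_{n+m}).
\end{aligned}
$$
Products in $H$ are written by juxtaposition, and $[w]$ is the class of a cocycle $w$. Since $\delta=0$ on $C^0=\mathbb F_p$, the space $H^1$ *is* the space of $1$-cocycles, that is, of continuous homomorphisms $G\to\mathbb F_p$.

By definition [PQ1, §2], $C$ is *$A_3$-formal* if there is a quasi-isomorphism of $A_3$-algebras $H\to C$, where $H$ carries its usual product and $m_1=m_3=0$. After precomposing with an algebra automorphism of $H$, we may assume that it induces the identity on $H$.

Written out, such a morphism consists of linear maps $f_i\colon H^{\otimes i}\to C$ of degree $1-i$, for $i=1,2,3$. The first two must satisfy
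$$
\delta f_1(x)=0,\qquad [f_1(x)]=x,\qquad \delta f_2(x,y)=f_1(xy)-f_1(x)\cup f_1(y). \tag{1}
$$
The third must satisfy $\delta f_3=-\Phi$, where
$$
\Phi(x,y,z)=(-1)^{|x|}f_1(x)\cup f_2(y,z)-f_2(x,y)\cup f_1(z)-f_2(xy,z)+f_2(x,yz).
$$

Call a pair $(f_1,f_2)$ *admissible* if it satisfies (1). For such a pair every value of $\Phi$ is a cocycle. Indeed, writing $\bar x=f_1(x)$, the Leibniz rule gives
$$
\begin{aligned}
\delta\Phi(x,y,z)={}&\bar x\cup(\overline{yz}-\bar y\cup\bar z)-(\overline{xy}-\bar x\cup\bar y)\cup\bar z\\
&-(\overline{xyz}-\overline{xy}\cup\bar z)+(\overline{xyz}-\bar x\cup\overline{yz})=0.
\end{aligned}
$$
Since $f_3$ can be chosen on a basis, the definition says:

> $C$ is $A_3$-formal if and only if $[\Phi]=0$ for some admissible pair.

Every admissible pair has $f_1(1)=1$ and $f_1(a)=a$ for $a\in H^1$. So for $a,b,c\in H^1$,
$$
\Phi(a,b,c)=-a\cup f_2(b,c)-f_2(a,b)\cup c-f_2(ab,c)+f_2(a,bc). \tag{2}
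$$
We write $t(a,b,c)=[\Phi(a,b,c)]\in H^2$. This is a trilinear form on $H^1$, and it depends on the pair.

## 3. The proof

Let $G$ be as in Theorem 2. For $a\in H^1$ and $w\in C^n$ with $n\geq1$, define $a*w\in C^n$ by
$$(a*w)(g_1,\dots,g_n)=a(g_1\cdots g_n)\,w(g_1,\dots,g_n).$$
Then
$$
\delta(a*w)=a*\delta w-a\cup w+(-1)^n\,w\cup a. \tag{3}
$$
To see this, put $A=a(g_1\cdots g_{n+1})$ and expand $\delta(a*w)(g_1,\dots,g_{n+1})$. The factor coming from $a$ is $A-a(g_1)$ in the first term, $A-a(g_{n+1})$ in the last term, and $A$ in all the others.

Taking $w=b\in H^1$ in (3) recovers the usual rule $ab=-ba$.

**Lemma 1 (the cyclic sum vanishes).** *There is an admissible pair with $f_2(1,x)=f_2(x,1)=0$ for all $x\in H$, and*
$$
t(a,b,c)+t(b,c,a)+t(c,a,b)=0\qquad\text{for all }a,b,c\in H^1. \tag{4}
$$

*Proof.* Choose any linear map $f_1$ that picks cocycle representatives. Set $f_2=0$ when an argument has degree $0$; this satisfies (1). Since $f_1(xy)-f_1(x)\cup f_1(y)$ is always a coboundary, we can choose $f_2$ satisfying (1) on $H^1\otimes H^1$, $H^1\otimes H^2$ and $H^2\otimes H^2$. On the remaining summand $H^2\otimes H^1$, put
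$$
f_2(e,a)=f_2(a,e)-a*f_1(e)\qquad(e\in H^2,\ a\in H^1). \tag{5}
$$
Here $ae=ea=0$ and $\delta f_2(a,e)=-a\cup f_1(e)$. Thus (3) gives $\delta f_2(e,a)=-f_1(e)\cup a$, and the pair is admissible.

Let $\sum$ denote summation over the three cyclic rotations of $(a,b,c)$. Rotate the variables in the two middle terms of (2) and use (5). Then apply (3) to $w=f_2(b,c)$, for which $\delta w=f_1(bc)-b\cup c$. These two steps give
$$
\begin{aligned}
\sum\Phi(a,b,c)&=\sum\bigl(-a\cup f_2(b,c)-f_2(b,c)\cup a+a*f_1(bc)\bigr)\\
&=\sum\delta\bigl(a*f_2(b,c)\bigr)+\sum a*(b\cup c).
\end{aligned}
$$
The value of the last sum at $(g,h)$ is $\sum\bigl(a(g)+a(h)\bigr)b(g)c(h)$. These are exactly the six terms involving both $g$ and $h$ in the expansion of
$$\bigl(a(g)+a(h)\bigr)\bigl(b(g)+b(h)\bigr)\bigl(c(g)+c(h)\bigr).$$
So the last sum equals $-\delta u$, where $u(g)=a(g)b(g)c(g)$. Hence $\sum\Phi(a,b,c)$ is a coboundary. ∎

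**Lemma 2 (only the diagonal matters).** *If the pair of Lemma 1 has $t(a,a,a)=0$ for all $a\in H^1$, then $C$ is $A_3$-formal.*

*Proof.* Choose a basis $(v_i)$ of $H^1$ and write $t_{ijk}=t(v_i,v_j,v_k)$. We first find elements $s_{ijk}\in H^2$ such that
$$
t_{ijk}=s_{ijk}-s_{kij}\qquad\text{for all }i,j,k. \tag{6}
$$
Put $s_{iii}=0$; equation (6) holds at $(i,i,i)$ because $t_{iii}=0$. All other triples fall into rotation orbits of size three. In each such orbit choose a representative $(i,j,k)$ and put
$$s_{ijk}=0,\qquad s_{jki}=t_{jki},\qquad s_{kij}=-t_{ijk}.$$
Then (6) holds at $(i,j,k)$ and $(j,k,i)$ by construction, and at $(k,i,j)$ by (4).

The cup product identifies $H^1$ with $\operatorname{Hom}(H^1,H^2)$. So there is a linear map $\eta\colon H^1\otimes H^1\to H^1$ with
$$
v_i\,\eta(v_j,v_k)=s_{ijk}\qquad\text{for all }i,j,k. \tag{7}
$$
Replace $f_2$ by $f_2+\eta$ on $H^1\otimes H^1$, leaving it unchanged on the other summands. The new pair is admissible because the values of $\eta$ are cocycles. By (2), the new value of $t_{ijk}$ is
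$$
t_{ijk}-v_i\,\eta(v_j,v_k)-\eta(v_i,v_j)\,v_k=t_{ijk}-s_{ijk}+s_{kij}=0.
$$

It remains to check $[\Phi(x,y,z)]=0$ in the other degrees. If one argument is $1$, two terms of $\Phi$ vanish and the other two cancel. If all three arguments have positive degree, not all equal to $1$, then $[\Phi(x,y,z)]$ has degree at least $3$ and is zero. Thus $[\Phi]=0$. ∎

**Lemma 3 (the diagonal at $p=3$).** *Let $p=3$ and $a\in H^1$. For every admissible pair, $t(a,a,a)=0$ if and only if $a$ lifts to a continuous homomorphism $G\to\mathbb Z/9$.*

*Proof.* By (3), $\delta(a*a)=-2\,a\cup a=a\cup a$. Hence $aa=0$, and (1) forces $f_2(a,a)=-a*a+b$ for some $b\in H^1$. Substitute this into (2). The contribution of $b$ in cohomology is $-(ab+ba)=0$. So $t(a,a,a)$ is the class of the cocycle
$$\kappa(g,h)=a(g)\,a(h)^2+a(g)^2\,a(h).$$

Cubing an integer representative gives a well-defined set-theoretic section $\tau\colon\mathbb Z/3\to\mathbb Z/9$ of the reduction map. It satisfies
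$$\tau(x+y)=\tau(x)+\tau(y)+3(xy^2+x^2y),$$
where multiplication by $3$ denotes the injection $\mathbb Z/3\to\mathbb Z/9$. The continuous functions $G\to\mathbb Z/9$ lifting $a$ are exactly the functions $\tilde a=\tau\circ a+3w$ with $w\in C^1$. For these,
$$\tilde a(g)+\tilde a(h)-\tilde a(gh)=3\,(\delta w-\kappa)(g,h).$$
So one of them is a homomorphism if and only if $\kappa$ is a coboundary. ∎

**Proof of Theorem 2.** Take the pair of Lemma 1. Equation (4) gives $3\,t(a,a,a)=0$. If $p\ne3$, then $t(a,a,a)=0$ for all $a$, and $C$ is $A_3$-formal by Lemma 2.

Let $p=3$. If every $a\in H^1$ lifts to $\mathbb Z/9$, then $C$ is $A_3$-formal by Lemmas 3 and 2. Conversely, if $C$ is $A_3$-formal, then some admissible pair has $t=0$, and every $a$ lifts by Lemma 3. ∎

**Proof of Theorem 1.** If $G=\mathbb Z/2$, then $q=2$ and $H=\mathbb F_2[a]$. The pair $f_1(a^n)=a^{\cup n}$, $f_2=0$ is admissible and has $\Phi=0$.

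Every other Demushkin group satisfies the hypotheses of Theorem 2, by the classical fact quoted in Section 1. If $p\neq3$, then $q\neq3$ and $C$ is $A_3$-formal.

Let $p=3$. Every continuous homomorphism from $G^{\mathrm{ab}}\cong\mathbb Z_3/q\mathbb Z_3\times\mathbb Z_3^{\,d-1}$ to $\mathbb Z/3$ lifts to $\mathbb Z/9$ if and only if $9\mid q$. Since $q\in\{0,3,9,27,\dots\}$, this holds if and only if $q\ne3$. ∎

## 4. Countable rank

**Theorem 3.** *Theorem 2 also holds when $H^1$ has countably infinite dimension. Here nondegeneracy means that for every nonzero $a\in H^1$ there is $b\in H^1$ with $ab\ne0$.*

*Proof.* Finite dimension was used only to solve (7). Identify $H^2$ with $\mathbb F_p$.

First, $H^1$ is an orthogonal direct sum of nondegenerate subspaces of dimension at most two. To see this, let $W\subset H^1$ be finite-dimensional and nondegenerate. Then $H^1=W\oplus W^\perp$, and $W^\perp$ is nondegenerate. Take a nonzero $v\in W^\perp$. If $vv\neq0$, it spans a nondegenerate line. If $vv=0$, it spans a nondegenerate plane together with any $v'\in W^\perp$ such that $vv'\ne0$. Start with $W=0$ and run through a countable spanning set of $H^1$. Whenever the next vector has a nonzero component $v$ in $W^\perp$, add such a line or plane to $W$. This gives the decomposition.

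Take a basis $(v_i)_{i\ge1}$ made of bases of these summands. Dual bases in the summands give elements $v_i^*\in H^1$ with $v_iv_i^*=1$ and $v_iv_j^*=0$ for $i\neq j$.

In the proof of Lemma 2, choose each orbit representative so that its first index is maximal. Then $s_{ijk}=0$ whenever $i>\max(j,k)$. Hence
$$\eta(v_j,v_k)=\sum_i s_{ijk}\,v_i^*$$
is a finite sum, and it solves (7). ∎

In particular, Theorem 3 applies to Labute's Demushkin groups of rank $\aleph_0$, which have cohomological dimension $2$ by [L].
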